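\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=32truemm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\MH}{\mathsf{MH}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\cone}{cone}

\title[Growth of magnitude homology]{Polynomial and exponential growth of magnitude homology of finite metric spaces}
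\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over any field, the Betti numbers of the magnitude homology of a finite metric space are either bounded by a polynomial or bounded below by an exponential function. In the first case the space embeds isometrically into a cube with weighted Hamming distance. In particular, the growth is exponential for every finite connected graph that is not a partial cube. For subsets of a cube, we characterize polynomial growth by a vanishing condition. As applications, we determine the geodetic metric spaces and the distance-regular graphs of polynomial growth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a finite metric space and $\kk$ a field. The \emph{magnitude homology} $\MH^\ell_n(X)$ of Hepworth--Willerton (\cite{HW}) and Leinster--Shulman (\cite{LS}) is a homology theory whose Euler characteristic is the magnitude of $X$. We study its \emph{Betti numbers}
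\[
b_n(X)=\sum_{\ell}\dim_\kk \MH^\ell_n(X;\kk).
\]
By the work of Asao and Ivanov (\cite{AI}), $b_n(X)$ is the number of indecomposable summands in the $n$-th term of a minimal projective resolution over a finite dimensional algebra $\sigma X$.

Asao and Wakatsuki (\cite{AW}) constructed this resolution for geodetic spaces and for even cycles, and their computations show two kinds of behavior. A Moore graph of degree $D$ and diameter $m>1$ satisfies $b_n=b_{n-1}+D(D-1)^m b_{n-2}$, so its Betti numbers grow exponentially. The even cycle $C_{2m}$ has $b_n=2m(n+1)$. The ranks for cycles were first determined by Gu (\cite{Gu}).

In this article, we show that polynomial and exponential growth are the only possibilities for any finite metric space.

\begin{thm}[Section \ref{sec:main}]\label{thmA}
Let $X$ be a finite metric space with at least two points. Over any field, exactly one of the following holds.
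\begin{enumerate}
\item There are constants $C,D$ such that $b_n(X)\le Cn^D$ for all $n\ge1$.
\item There is a constant $\rho>1$ such that $b_n(X)\ge \rho^n/|X|$ for all $n\ge 0$.
\end{enumerate}
In case (1), the constants can be chosen to depend only on $|X|$.
\end{thm}

Theorem \ref{thmA} is an analogue of two classical results. One is the theorem of Gulliksen and Avramov on the Betti numbers of the residue field of a commutative local ring (\cite{Gul}, \cite{Av}). The other is the elliptic--hyperbolic dichotomy of rational homotopy theory (\cite{FHT}). Their proofs use the homotopy Lie algebra, which is not available for the non-commutative algebra $\sigma X$.

To our knowledge, the growth of magnitude homology has so far been read off from explicit computations. Besides \cite{AW} and \cite{Gu}, these cover diagonal graphs, whose Betti numbers are determined by the magnitude (see \cite{HW}, \cite{MNST}). They also cover tope graphs of hyperplane arrangements, where the work of Koizumi and Liu (\cite{KL}, \cite{Ko}, \cite{Liu}) gives polynomial growth. In general the magnitude records only alternating sums of ranks, so it gives no upper bound for $b_n(X)$.

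Next we describe the spaces of polynomial growth. A \emph{weighted cube} is the set $\{0,1\}^r$ with a distance $\sum_j w_j|x_j-y_j|$, where all $w_j>0$. A \emph{partial cube} is a graph that embeds isometrically into a hypercube graph.

\begin{thm}[Theorem \ref{embed}]\label{thmB}
If $b_n(X)$ does not grow exponentially, then $X$ embeds isometrically into a weighted cube. If $X$ is moreover a connected graph, then it is a partial cube.
\end{thm}

For $X\subset\{0,1\}^r$, magnitude homology is graded by the vector $\alpha\in\N^r$ that counts how often each coordinate changes along a tuple. We call $X$ \emph{stable} if its magnitude homology from $x$ to $y$ vanishes in degree $\alpha$ whenever $\alpha_i>0$ is the unique largest entry of $\alpha$ and neither $x$ nor $y$ has a neighbor in $X$ in direction $i$. The \emph{minors} of $X$ are obtained by repeatedly taking projections and zones (Definition \ref{dfminor}).

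\begin{thm}[Theorem \ref{crit}]\label{thmC}
A subset of a cube has polynomially bounded Betti numbers if and only if all of its minors are stable.
\end{thm}

As applications, a finite geodetic space has polynomial growth only if it is a weighted tree (Corollary \ref{geod}). The distance-regular graphs of polynomial growth are the hypercubes and the even cycles (Corollary \ref{drg}). Polynomial growth also occurs for partial cubes that are not tope graphs of complexes of oriented matroids (Example \ref{punctured}).

We prove Theorem \ref{thmB} by constructing explicit cocycles. For Theorem \ref{thmC}, we fix a coordinate and express magnitude homology through the derived tensor powers of one bimodule $N$. The classes of minimal degree in these powers can be concatenated without cancellation, and the symmetry of the metric closes them up into loops. Unless the growth is exponential, their degrees are therefore very restricted, and this gives stability. An induction on the number of largest entries of $\alpha$ then turns stability into a polynomial bound.

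\section{Preliminaries}

\subsection{Conventions for metric spaces}
We fix a field $\kk$. All metric spaces are finite, and distances are finite and symmetric. As in \cite{AW}, the notation $x\le y\le z$ means $d(x,y)+d(y,z)=d(x,z)$. If also $y\ne x,z$, we say that $y$ is \emph{strictly between} $x$ and $z$.

A \emph{tuple} is a sequence $(x_0,\dots,x_n)$ of points in which consecutive entries differ. Its \emph{steps} are the pairs $(x_{s-1},x_s)$, and its \emph{length} is the sum of their distances. The tuples with $x_0=x$ and $x_n=y$ form a basis of $\MC_n(X;x,y)$. The differential is $\partial=\sum_{s=1}^{n-1}(-1)^s\partial_s$, where the \emph{face} $\partial_s$ deletes $x_s$ if $x_{s-1}\le x_s\le x_{s+1}$ and is zero otherwise. The homology is $\MH_n(X;x,y)$. We omit $x,y$ for the direct sum over all endpoints. Note that $b_n(X)=\dim\MH_n(X)$ depends only on the betweenness relation.

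Cochains are multiplied by
\[
(\varphi\psi)(x_0,\dots,x_{p+q})=\varphi(x_0,\dots,x_p)\,\psi(x_p,\dots,x_{p+q}),
\]
and a product of cocycles is a cocycle (\cite{H}).

The algebra $\sigma X$ has basis $\{e_{xy}\}_{x,y\in X}$. We have $e_{xy}e_{yz}=e_{xz}$ if $x\le y\le z$, and all other products of basis elements vanish. We write $e_x=e_{xx}$ and denote the simple module at $x$ by $S_x$. The complex $\MC(X;x,y)$ is the normalized bar construction, so that $\MH_n(X;x,y)=\Tor_n^{\sigma X}(S_x,S_y)$ (\cite{AI}, \cite[Section 3]{AW}). Since $d$ is symmetric, $e_{xy}\mapsto e_{yx}$ is an anti-involution of $\sigma X$ (cf.\ \cite{CX}).

\subsection{Growth rate}

\begin{lem}\label{fekete}
Let $|X|\ge2$. The limit $\rho(X)=\lim_n b_n(X)^{1/n}$ exists and is at least $1$. Moreover, $b_n(X)\ge\rho(X)^n/|X|$ for all $n$.
\end{lem}
\begin{proof}
For a closest pair $a\ne b$, the tuple $(a,b,a,\dots)$ is a cycle and is not a face of any tuple. Hence $b_n\ge1$.

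The $n$-th term of the minimal projective resolution of $S=\bigoplus_xS_x$ is a sum of $b_n$ modules of dimension $|X|$. Thus the syzygy $\Omega^nS$ has at most $|X|b_n$ composition factors, and
\[
b_{n+n'}=\dim\Tor_{n'}(\Omega^nS,S)\le|X|\,b_nb_{n'}.
\]
Now apply Fekete's lemma to the submultiplicative sequence $|X|b_n$.
\end{proof}

\subsection{Graded bimodules}
We order $\Q^s$ coordinatewise, and $\gamma<\beta$ means $\gamma\le\beta$ and $\gamma\neq\beta$. We put $|\beta|=\sum_j\beta_j$. Inequalities between power series in $t=(t_1,\dots,t_s)$ are coefficientwise.

Let $\Lambda=S\oplus\Lambda_+$ be a finite dimensional $\N^s$-graded algebra whose degree zero part is $S=\bigoplus_{x\in V}\kk e_x$, where the $e_x$ are orthogonal idempotents. We also regard $S$ as the $\Lambda$-bimodule $\Lambda/\Lambda_+$.

All complexes below are bounded below and $\N^s$-graded, and have finite dimensional homology in each internal degree. The word \emph{degree} refers to this internal degree. We write $H(L)_\beta$ for the total homology of $L$ in degree $\beta$, and put
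\[
P(L)=\sum_\beta\dim H(L)_\beta\, t^\beta .
\]
For a complex $L$ of $\Lambda$-bimodules, we set $L^{\tp}=S\Lot_\Lambda L\Lot_\Lambda S$ and denote the natural map by $\lambda\colon L\to L^{\tp}$.

\begin{lem}\label{support}
Let $L,L'$ be complexes of bimodules.
\begin{enumerate}
\item If $H(L\Lot_\Lambda L')_\beta\ne0$, then $H(L)_\gamma\ne0$ and $H(L')_{\gamma'}\neq0$ for some $\gamma,\gamma'$ with $\gamma+\gamma'\le\beta$.
\item If $H(L)_\gamma=0$ for all $\gamma<\beta$, then $\lambda\colon H(L)_\beta\to H(L^{\tp})_\beta$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
The bar construction for $L\Lot_\Lambda L'$ is filtered with quotients $L\otimes_S\Lambda_+^{\otimes p}\otimes_SL'$. This gives (1).

The bar construction for $L^{\tp}$ contains $L$. The quotient by $L$ is filtered by the complexes $\Lambda_+^{\otimes p}\otimes_SL\otimes_S\Lambda_+^{\otimes q}$ with $p+q>0$. In degree $\beta$ these involve only the $L_\gamma$ with $\gamma<\beta$, which gives (2).
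\end{proof}

\begin{df}
The \emph{rank matrix} $R(L)$ is the $V\times V$ matrix with entries
\[
R(L)_{xy}=\sum_\beta\operatorname{rank}\bigl(\lambda\colon H(e_xLe_y)_\beta\to H(e_xL^{\tp}e_y)_\beta\bigr)\,t^\beta .
\]
\end{df}

\begin{lem}\label{supermult}
We have $R(L\Lot_\Lambda L')\ge R(L)R(L')$ in each entry.
\end{lem}
\begin{proof}
We may assume that $L$ and $L'$ consist of projective bimodules. Then so does $L\otimes_\Lambda L'$, and all tensor products may be taken underived. The composite
\[
L\otimes_SL'\longrightarrow L\otimes_\Lambda L'\xrightarrow{\ \lambda\ }(L\otimes_\Lambda L')^{\tp}\longrightarrow L^{\tp}\otimes_SL'^{\,\tp}
\]
is $\lambda\otimes\lambda$, where the last map is induced by $\Lambda\to S$ in the middle. By the K\"unneth formula over $S$, the ranks of the composite on homology are given by $R(L)R(L')$. They are at most the ranks of the middle map.
\end{proof}

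\begin{lem}\label{corner}
Let $e$ be a sum of some of the $e_x$, and put
\[
T=|V|+P(\Lambda)\,P(Se\Lot_{e\Lambda e}eS).
\]
If $eL$ and $Le$ are acyclic, then $P(L^{\tp})\le T^2\,P\bigl((1-e)L^{\tp}(1-e)\bigr)$.
\end{lem}
\begin{proof}
Let $C=\cone(\Lambda e\Lot_{e\Lambda e}eS\to S)$, a complex of left modules. Then $eC$ is acyclic. A composition series of the right $e\Lambda e$-module $\Lambda e$ shows that $P(C)\le T$.

Let $K$ be a complex of right modules such that $Ke$ is acyclic. Then $K\Lot_\Lambda S\simeq K\Lot_\Lambda C$. Filter $C$ by total degree. Each quotient is a complex of semisimple modules, hence is quasi-isomorphic to its homology. This homology is a sum of shifts of modules $S_x$ with $ee_x=0$. Therefore
\[
P(K\Lot_\Lambda S)\le T\,P\bigl(K\Lot_\Lambda S(1-e)\bigr).
\]
We apply this to $K=S\Lot_\Lambda L$, and then apply its left module version to $L\Lot_\Lambda S(1-e)$.
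\end{proof}

\section{Embedding into a cube}

In this section, we prove Theorem \ref{thmB}. We assume that $|X|\ge2$.

\subsection{Euclidean model}
The following lemma uses the standard relation between the matrix defining magnitude and negative type (\cite{Sch}, \cite{Me}).

\begin{lem}\label{negtype}
If $\rho(X)=1$, then $X$ can be realized as a subset of a Euclidean space in such a way that $d(x,y)=\|x-y\|^2$.
\end{lem}
\begin{proof}
Consider the matrices $Z(u)=(e^{-u\,d(x,y)})_{x,y}$ and
\[
W(u)=\Bigl(\sum_{n,\ell}(-1)^n\dim\MH^\ell_n(X;x,y)\,e^{-u\ell}\Bigr)_{x,y}.
\]
For large $u$, the series $Z^{-1}=\sum_n(-1)^n(Z-I)^n$ converges absolutely and counts tuples with signs. Taking Euler characteristics in each length gives $Z^{-1}=W$.

A tuple with $n$ steps has length at least $n$ times the smallest positive distance. Since $\rho(X)=1$, the series $W$ is holomorphic for $\operatorname{Re}u>0$, so $Z(u)$ is invertible for all $u>0$. It is symmetric and tends to $I$ as $u\to\infty$. Hence it is positive definite for all $u>0$.

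If $\sum_xc_x=0$, then dividing $c^{\top}Z(u)c\ge0$ by $u$ and letting $u\to0$ gives $\sum c_xc_yd(x,y)\le0$. By Schoenberg's theorem (\cite{Sch}), this condition is equivalent to the existence of the required realization.
\end{proof}

In the rest of this section, we fix such a realization. A \emph{difference} is a non-zero vector $f=b-a$ with $a,b\in X$. We say that $(a,b)$ \emph{represents} $f$. We put
\[
\delta=\|f\|^2,\qquad h(x)=\langle x-a,f\rangle=\tfrac12\bigl(d(a,x)-d(b,x)+\delta\bigr).
\]
The triangle inequality gives $0\le h\le\delta$. If $(a',b')$ also represents $f$, then $h(b')-h(a')=\delta$, so $h(a')=0$. Thus $h$ depends only on $f$.

\begin{df}
A point $x$ is \emph{inner} for $f$ if $0<h(x)<\delta$. The difference $f$ is \emph{gated} if it has no inner point. It is \emph{indecomposable} if no pair representing $f$ has a point strictly between its entries.
\end{df}

Gated differences play the role of the edge classes in Djokovi\'c's description of partial cubes (\cite{Dj}).

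\subsection{Construction of cocycles}

\begin{prop}\label{gated}
If some indecomposable difference is not gated, then $\rho(X)>1$.
\end{prop}
\begin{proof}
Let $f$ be such a difference. For a pair $(a,b)$ representing $f$, put
\[
g(x)=d(a,x)-h(x)=d(b,x)-(\delta-h(x)).
\]
Then $g\ge0$ and $g(a)=g(b)=0$. The functions $g+h$ and $g-h$ are $1$-Lipschitz, so
\begin{equation}\label{eps}
\varepsilon(y,z):=d(y,z)-|h(y)-h(z)|\ \ge\ |g(y)-g(z)|.
\end{equation}
Expanding $\|z-y-f\|^2$ shows that
\begin{equation}\label{parallel}
h(y)=0,\quad h(z)=\delta,\quad \varepsilon(y,z)=0\quad\Longrightarrow\quad z-y=f.
\end{equation}

\emph{Choice of $a$, $b$ and $x$.} Choose a representing pair $(a,b)$ and an inner point $x$ so that $g(x)$ is as small as possible, and call this value $g_0$.

Take a maximal sequence of points through $x$ along which $h$ strictly increases and $\varepsilon$ vanishes on consecutive terms. All of its terms have $g=g_0$. Its two ends satisfy $\varepsilon=0$, and $x$ lies between them. By \eqref{parallel} and indecomposability, one of the ends is inner. Exchanging $a$ and $b$ if necessary, we may assume that the upper end is inner, and we replace $x$ by it. Then
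\begin{equation}\label{top}
\text{no point $y$ satisfies both } h(y)>h(x)\text{ and }\varepsilon(x,y)=0 .
\end{equation}

Call a step $(y,z)$ \emph{tight} if $\varepsilon(y,z)=g(z)-g(y)$. By \eqref{eps}, the following are equivalent for three points $y,z,y'$:
\begin{itemize}
\item $(y,y')$ is tight and $y\le z\le y'$;
\item $(y,z)$ and $(z,y')$ are tight, and $h(z)$ lies between $h(y)$ and $h(y')$.
\end{itemize}

Fix an odd integer $m\ge|X|$. Call a tuple $(y_0,\dots,y_m,x)$ \emph{ascending} if all its steps are tight, $h(y_s)=0$ for even $s$, and $h(y_s)=\delta$ for odd $s$.

\emph{Every ascending tuple starts at $a$.} Suppose that $y_0\ne a$. Then $g(y_0)=d(a,y_0)>0$, and $g$ is non-decreasing along the tuple. Since $m\ge|X|$, we have $g(y_s)=g(y_{s+1})$ for some $s<m$. By \eqref{parallel}, the points $y_s,y_{s+1}$, in some order, represent $f$. The function $g'$ of this pair vanishes at $y_s$. Summing \eqref{eps} for $g'$ along the rest of the tuple gives $g'(x)\le g_0-g(y_s)<g_0$. This contradicts the choice of $g_0$.

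\emph{The cocycle.} Let $\varphi$ be the indicator function of the tuples
\[
(y_0,\dots,y_m,x,y'_m,\dots,y'_0)
\]
for which $(y_0,\dots,y_m,x)$ and $(y'_0,\dots,y'_m,x)$ are both ascending. We show that $\varphi(\partial\tau)=0$ for every tuple $\tau$.

We may assume that $\tau$ is obtained from a tuple in the support of $\varphi$ by inserting a point $z$ strictly between two consecutive entries $y,y'$. By symmetry, we may also assume that they lie in the first half. The two new steps are tight, so $g(z)\le g(y')\le g_0$.

Suppose that $z$ is inner. Then $g(z)=g(y')=g_0$. If $y'=x$, then $\varepsilon(z,x)=0$ and $h(z)>h(x)$. If $y'\ne x$, then $g(y_m)=g_0$, so $\varepsilon(y_m,x)=0$. Both cases contradict \eqref{top}. Hence $z$ is not inner.

It follows that $\tau$ begins with $(z_0,\dots,z_{m+1},x)$, where all steps are tight and the values $h(z_s)$ alternate between $0$ and $\delta$, except that $h(z_s)=h(z_{s+1})$ for exactly one $s$. We have $s\ne0$, since otherwise $(z_1,\dots,z_{m+1},x)$ would be an ascending tuple that does not start at $a$. By the equivalence above, $\partial_s\tau$ and $\partial_{s+1}\tau$ are both non-zero and lie in the support of $\varphi$. No other face does, because it retains the repetition. These two faces have opposite signs, so $\varphi(\partial\tau)=0$.

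\emph{Counting classes.} Consider the following tuples, each with $2m+2$ steps:
\[
w=(a,b,\dots,a,b,x,b,a,\dots,b,a),\qquad w'=(a,b,a,\dots,b,a).
\]
In $w$, the point $x$ is the middle entry. The tuple $w'$ is not a face of any tuple, so its indicator function $\psi$ is a cocycle. We have $\varphi(w)=\psi(w')=1$ and $\varphi(w')=\psi(w)=0$.

None of $a,b,x$ lies strictly between the other two, so every concatenation of copies of $w$ and $w'$ is a cycle. The pairing of the $2^k$ concatenations of $k$ copies with the $2^k$ corresponding products of $\varphi$ and $\psi$ is the identity matrix. Hence $b_{(2m+2)k}(X)\ge2^k$.
\end{proof}

\subsection{Proof of the embedding theorem}

\begin{thm}\label{embed}
If $\rho(X)=1$, then $X$ embeds isometrically into a weighted cube $\{0,1\}^r$ with $r<|X|$. If $X$ is a connected graph, then all weights can be taken to be $1$.
\end{thm}
\begin{proof}
We use the realization of Lemma \ref{negtype}. A difference that is not indecomposable is a sum of two shorter differences. By Proposition \ref{gated} and induction on the norm, every difference is a sum of gated differences.

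If $f$ and $f'$ are gated, then $\langle f,f'\rangle$ lies in both $\{0,\pm\|f\|^2\}$ and $\{0,\pm\|f'\|^2\}$. Hence $f\perp f'$ or $f'=\pm f$. Thus the gated differences are $\pm f_1,\dots,\pm f_r$, where $f_1,\dots,f_r$ is an orthogonal basis of the span of all differences. In particular $r<|X|$.

Let $h_j$ be the function $h$ for $f_j$, and put $x_j=h_j(x)/\|f_j\|^2\in\{0,1\}$. Then $x-y=\sum_j(x_j-y_j)f_j$, so
\[
d(x,y)=\sum_j\|f_j\|^2\,|x_j-y_j|.
\]

If $X$ is a connected graph, then each weight is a distance and hence is at least $1$. Each coordinate changes along some edge, so each weight equals $1$.
\end{proof}

\section{Magnitude homology of subsets of a cube}\label{sec:cube}

In this section and the next, $X$ is a subset of $\{0,1\}^r$, possibly empty. Betweenness does not depend on the weights, so we use the Hamming distance.

\subsection{Definition of minors and stability}
Give $e_{xy}$ the degree $(|x_j-y_j|)_j\in\N^r$. This makes $\sigma X$ an $\N^r$-graded algebra. The degree of a tuple is the sum of the degrees of its steps; it is the \emph{crossing vector} of \cite{Liu}. We write $\MC^\alpha$ and $\MH^\alpha$ for the parts of degree $\alpha$, and put
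\[
b_X(\alpha)=\dim\MH^\alpha_*(X),\qquad P_X=\sum_\alpha b_X(\alpha)t^\alpha .
\]
A tuple of degree $\alpha$ with $n$ steps satisfies $\max_j\alpha_j\le n\le|\alpha|$.

For a coordinate $i$, let $x^i$ be obtained from $x$ by changing $x_i$, and let $\bar x\in\{0,1\}^{r-1}$ be obtained by deleting $x_i$.

\begin{df}\label{dfminor}
\begin{enumerate}
\item The \emph{projection} and the \emph{zone} of $X$ in direction $i$ are
\[
Y=\{\bar x\mid x\in X\},\qquad Z=\{\bar x\mid x\in X,\ x^i\in X\}.
\]
\item A \emph{minor} of $X$ is a set obtained from $X$ by a finite, possibly empty, sequence of projections and zones.
\item A point $x\in X$ is \emph{$i$-isolated} if $x^i\notin X$.
\item $X$ is \emph{stable} if, for every $i$, we have $\MH^\alpha_*(X;x,y)=0$ whenever $x$ and $y$ are $i$-isolated, $\alpha_i\ge1$, and $\alpha_j<\alpha_i$ for all $j\ne i$.
\end{enumerate}
\end{df}

Projections and zones correspond to deletion and contraction of oriented matroids (see \cite{KM}).

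In the rest of this section, we fix $i$. We write degrees as $(\beta,m)$, where $m$ is the $i$-th entry and $\beta\in\N^{r-1}$. The map $x\mapsto\bar x$ is a bijection from the $i$-isolated points to $Y\setminus Z$. We put
\[
c(\beta,m)=\sum_{x,y\ i\text{-isolated}}\dim\MH_*^{(\beta,m)}(X;x,y),\qquad
c'(\beta)=\sum_{x,y\in Y\setminus Z}\dim\MH_*^{\beta}(Y;x,y).
\]

\subsection{The bimodule $N$}
We decompose $\sigma X=\Gamma\oplus M$, where $\Gamma$ is spanned by the $e_{xy}$ with $x_i=y_i$ and $M$ by the remaining $e_{xy}$. Then $\Gamma$ is an $\N^{r-1}$-graded algebra, $M$ is a graded $\Gamma$-bimodule, and $M\cdot M=0$ in $\sigma X$. For a complex $L$ of $\Gamma$-bimodules, $L^m$ denotes its $m$-th derived tensor power over $\Gamma$.

A tuple of degree $(\beta,m)$ has exactly $m$ steps in $M$, and no face merges two of them. So these tuples span the iterated bar construction for $S\Lot_\Gamma M\Lot_\Gamma\cdots\Lot_\Gamma M\Lot_\Gamma S$. Up to a homological shift, we obtain
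\begin{equation}\label{layers}
\MC^{(\beta,m)}(X;x,y)\simeq e_x(M^m)^{\tp}_\beta\, e_y\qquad(m\ge1).
\end{equation}

Let $e$ be the sum of the $e_x$ over the points $x$ that are not $i$-isolated. Then $e\Gamma e\cong\sigma Z\times\sigma Z$. We define
\[
M'=\Gamma e\Lot_{e\Gamma e}eMe\Lot_{e\Gamma e}e\Gamma,\qquad N=\cone(M'\to M),
\]
where the map is multiplication.

\begin{lem}\label{propN}
Let $m\ge1$.
\begin{enumerate}
\item The complexes $eN^m$ and $N^me$ are acyclic, and so is the degree zero part of $N^m$.
\item The matrix $R(N^m)$ is symmetric.
\item If $x$ and $y$ are $i$-isolated, then $H(e_x(N^m)^{\tp}e_y)_\beta\cong\MH_*^{(\beta,m)}(X;x,y)$.
\item We have $|b_X(\beta,m)-2b_Z(\beta)|\le\dim H((N^m)^{\tp})_\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\eta=\sum e_{xx^i}$, summed over the points that are not $i$-isolated. Multiplication by $\eta$ gives isomorphisms $\Gamma e\cong Me$ of left modules and $e\Gamma\cong eM$ of right modules. It also identifies $eMe$ with the bimodule $e\Gamma e$ twisted by the exchange of the two factors $\sigma Z$.

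Hence $eM'\to eM$ and $M'e\to Me$ are quasi-isomorphisms. In degree zero, both $M'$ and $M$ are given by the span of the $e_{xx^i}$. This proves (1) for $m=1$. The general case follows, using Lemma \ref{support}(1) for the degree zero part.

The anti-involution of $\sigma X$ preserves $\Gamma$, $M$ and $e$. So it identifies $N$, and hence $N^m$, with its opposite bimodule. This proves (2).

By (1), the complexes $M'\Lot_\Gamma N$ and $N\Lot_\Gamma M'$ are acyclic. Thus $M'\Lot_\Gamma M^{m-1}\simeq M'^{\,m}$ and $N\Lot_\Gamma M^{m-1}\simeq N^m$, and we obtain an exact triangle
\[
(M'^{\,m})^{\tp}\longrightarrow(M^m)^{\tp}\longrightarrow(N^m)^{\tp}.
\]
Its first term is $Se\Lot_{e\Gamma e}eS$ up to a twist by the exchange. It therefore has series $2P_Z$, and it vanishes when one endpoint is $i$-isolated. Now (3) and (4) follow from \eqref{layers}.
\end{proof}

\begin{cor}\label{upper}
Let $T=|X|+2P(\Gamma)P_Z$, and write $T^2=\sum_\gamma a(\gamma)t^\gamma$. For $m\ge1$, we have
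\[
b_X(\beta,m)\le2b_Z(\beta)+\sum_{\gamma\le\beta}a(\beta-\gamma)\,c(\gamma,m).
\]
\end{cor}
\begin{proof}
Apply Lemma \ref{corner} to $L=N^m$ and use Lemma \ref{propN}.
\end{proof}

\subsection{Comparison with the projection}

\begin{lem}\label{proj}
Suppose that $c(\gamma,m')=0$ for all $m'>m$. Then
\[
|c(\gamma,m)-c'(\gamma)|\le\sum_{m'<m}c(\gamma,m').
\]
\end{lem}
\begin{proof}
Let $A$ be the algebra defined in the same way as $\sigma X$, but from the pseudometric $d(\bar x,\bar y)$ on $X$. It is $\N^{r-1}$-graded. The idempotents $e_x$ and $e_{x^i}$ are equivalent in $A$ whenever both occur, so $A$ is Morita equivalent to $\sigma Y$. If $x$ is $i$-isolated, then $S_x$ is an $A$-module, and it corresponds to $S_{\bar x}$.

Let $C$ be the degree $\gamma$ part of the normalized bar construction for $\Tor^A(S_x,S_y)$ relative to $\bigoplus_z\kk e_z$, summed over all $i$-isolated $x$ and $y$. Then $\dim H(C)=c'(\gamma)$. A basis of $C$ consists of the tuples in $X$ with $i$-isolated endpoints and degree $(\gamma,m')$, for all $m'\ge0$. The differential deletes $x_s$ when $\bar x_{s-1}\le\bar x_s\le\bar x_{s+1}$, and gives zero if the result has two equal consecutive entries.

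Such a deletion preserves $m'$ exactly when $x_{s-1}\le x_s\le x_{s+1}$ holds in $X$. Otherwise it lowers $m'$ by two. Hence the tuples with $m'\le p$ span a subcomplex $C_p$, and $\dim H(C_p/C_{p-1})=c(\gamma,p)$.

By the assumption, $H(C_m)\cong H(C)$. We also have $\dim H(C_{m-1})\le\sum_{m'<m}c(\gamma,m')$. The long exact sequence of the pair $(C_m,C_{m-1})$ gives the statement.
\end{proof}

\section{Criterion for polynomial growth}

\subsection{Statement}
We call a power series with non-negative coefficients \emph{subexponential} if it converges at $(q,\dots,q)$ for every $0<q<1$. Sums and products of such series are again subexponential.

\begin{thm}\label{crit}
For each $r$, there is a polynomial $F_r$ with non-negative coefficients, independent of $\kk$, such that the following are equivalent for every $X\subset\{0,1\}^r$.
\begin{enumerate}
\item $P_X$ is subexponential.
\item Every minor of $X$ is stable.
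\item $b_X(\alpha)\le F_r(\max_j\alpha_j)$ for all $\alpha$.
\end{enumerate}
\end{thm}

The implication $(3)\Rightarrow(1)$ is clear. We prove $(1)\Rightarrow(2)$ in Steps 1 and 2, and $(2)\Rightarrow(3)$ in Step 3. We keep the notation of Section \ref{sec:cube}.

\subsection{Step 1 for the proof: Stability}

\begin{prop}\label{stable}
Suppose that $P_X$ is subexponential, and fix $i$. If $m\ge1$ and $\beta_j<m$ for all $j$, then $H(N^m)_\beta=0$. Consequently, $c(\beta,m)=0$ and $b_X(\beta,m)=2b_Z(\beta)$ for such $(\beta,m)$. In particular, $X$ is stable.
\end{prop}
\begin{proof}
Put $R_m=R(N^m)$. These matrices have the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each $R_m$ is symmetric, and $R_{m+m'}\ge R_mR_{m'}$. This follows from Lemmas \ref{propN}(2) and \ref{supermult}.
\item The coefficient of $t^\beta$ in any entry of $R_m$ is at most $b_X(\beta,m)$. This follows from Lemma \ref{propN}(1) and (3).
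\item If $H(N^m)_\beta\ne0$, then some entry of $R_m$ contains a term $t^\gamma$ with $\gamma\le\beta$. Indeed, choose a minimal $\gamma\le\beta$ with $H(N^m)_\gamma\neq0$ and apply Lemma \ref{support}(2).
\end{enumerate}

We first show that the sum of any row of $R_m$ is either zero or a single monomial with coefficient one. Otherwise, some row $x$ has sum at least $t^\gamma+t^{\gamma'}$, where possibly $\gamma=\gamma'$. By (a),
\[
(R_{2m})_{xx}\ge\sum_y\bigl((R_m)_{xy}\bigr)^2\ge t^{2\gamma}+t^{2\gamma'},
\]
and hence $(R_{2mk})_{xx}\ge(t^{2\gamma}+t^{2\gamma'})^k$ for all $k\geq1$. By (b), there is a constant $C$ such that $\sum_{|\alpha|\le Ck}b_X(\alpha)\ge2^k$ for all $k$. This contradicts the assumption.

If row $x$ of $R_m$ contains $t^\gamma$, we call $\gamma/m\in\Q^{r-1}$ a \emph{slope} of $x$. In that case, (a) shows that $(R_k)_{xx}$ contains $t^{k\gamma/m}$ for every positive multiple $k$ of $2m$. Comparing two slopes of $x$ at a common multiple, we see from the previous paragraph that they coincide. So there are only finitely many slopes.

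Next we show that every slope has an entry that is at least $1$. Suppose not, and choose a slope $v=\gamma/m$ that is minimal among those with all entries less than $1$. For each positive multiple $k$ of $2m$, we have $H(N^k)_{kv}\ne0$. Apply Lemma \ref{support}(1) to $N^k=N^{k-1}\Lot_\Gamma N$, and then apply (c). We obtain a slope $v_k$ such that
\[
(k-1)v_k\in\N^{r-1}\qquad\text{and}\qquad(k-1)v_k\le kv .
\]
Some slope $v'$ occurs as $v_k$ for infinitely many $k$. Then $v'\le v$, and so $v'=v$ by minimality. For such $k$, both $kv$ and $(k-1)v$ are integral. Hence $v$ is integral, which forces $v=0$. This gives $H(N^m)_0\ne0$, contrary to Lemma \ref{propN}(1).

The first statement now follows from (c). It applies to all degrees below $\beta$ as well, so $H((N^m)^{\tp})_\beta=0$ by Lemma \ref{support}(2). The remaining statements follow from Lemma \ref{propN}(3) and (4).
\end{proof}

\subsection{Step 2 for the proof: Passing to minors}

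\begin{prop}\label{minors}
If $P_X$ is subexponential, then so are $P_Z$ and $P_Y$.
\end{prop}
\begin{proof}
By Proposition \ref{stable}, we have $2b_Z(\beta)=b_X(\beta,|\beta|+1)$. Hence $P_Z$ is subexponential.

The same proposition gives $c(\gamma,m)=0$ for $m>|\gamma|$. By Lemma \ref{proj},
\[
c'(\gamma)\le\sum_{m\le|\gamma|}b_X(\gamma,m).
\]
So the series $P'=\sum_\gamma c'(\gamma)t^\gamma$ is subexponential.

Now let $\Lambda=\sigma Y$, $e'=\sum_{z\in Z}e_z$ and $L=\cone(\Lambda e'\Lot_{e'\Lambda e'}e'\Lambda\to\Lambda)$. Then $e'\Lambda e'=\sigma Z$, and both $e'L$ and $Le'$ are acyclic. There is an exact triangle
\[
\MC(Z)\longrightarrow\MC(Y)\longrightarrow L^{\tp},
\]
which shows that $(1-e')L^{\tp}(1-e')$ has series $P'$. By Lemma \ref{corner},
\[
P_Y\le P_Z+\bigl(|Y|+P(\Lambda)P_Z\bigr)^2P'.
\]
The right hand side is subexponential.
\end{proof}

Propositions \ref{stable} and \ref{minors} prove $(1)\Rightarrow(2)$ in Theorem \ref{crit}.

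\subsection{Step 3 for the proof: The polynomial bound}

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem \ref{crit}]
We use induction on $r$, starting with $F_0=1$. Let $r\ge1$, and suppose that every minor of $X$ is stable. Then every projection and every zone of $X$ satisfies the bound $F=F_{r-1}$.

Fix $m\ge1$. For $1\le s\le r$, let $B_s(m)$ be the maximum of $b_X(\alpha)$ over all $\alpha$ whose largest entry is $m$ and occurs at most $s$ times. Put $B_0(m)=0$.

Take such an $\alpha$, choose $i$ with $\alpha_i=m$, and write $\alpha=(\beta,m)$. We claim that
\begin{equation}\label{cbound}
c(\gamma,m)\le F(m)+mB_{s-1}(m)\qquad\text{for all }\gamma\le\beta .
\end{equation}
If all entries of $\gamma$ are less than $m$, then $c(\gamma,m)=0$ by stability. Otherwise, the largest entry of $\gamma$ is $m$, and it occurs at most $s-1$ times. Stability gives $c(\gamma,m')=0$ for all $m'>m$. So Lemma \ref{proj} yields
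\[
c(\gamma,m)\le b_Y(\gamma)+\sum_{m'<m}b_X(\gamma,m').
\]
For $m'<m$, the largest entry of $(\gamma,m')$ is $m$, and it occurs at most $s-1$ times. This proves \eqref{cbound}.

In degrees $\gamma\le\beta$, the coefficients of the series $T$ in Corollary \ref{upper} are at most $2^r+2\cdot4^rF(m)$. Hence
\[
\sum_{\gamma\le\beta}a(\gamma)\le G(m):=(m+1)^{2r}\bigl(2^r+2\cdot4^rF(m)\bigr)^2.
\]
Corollary \ref{upper} and \eqref{cbound} now give
\[
B_s(m)\le2F(m)+G(m)\bigl(F(m)+mB_{s-1}(m)\bigr).
\]
Applying this for $s=1,\dots,r$ bounds $B_r(m)$ by a polynomial in $m$ that depends only on $r$. Finally, $b_X(0)=|X|\le2^r$.
\end{proof}

\subsection{Proof of the dichotomy}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmC}]
For $X\subset\{0,1\}^r$, we have $P_X(q,\dots,q)\le\sum_nb_n(X)q^n$ for $0<q<1$. So $P_X$ is subexponential if $b_n(X)$ does not grow exponentially. Conversely, condition (3) of Theorem \ref{crit} gives
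\begin{equation}\label{final}
b_n(X)\le\sum_{\max_j\alpha_j\le n}b_X(\alpha)\le(n+1)^rF_r(n).
\end{equation}
This proves Theorem \ref{thmC}.

Now let $X$ be any finite metric space with $|X|\ge2$. If $\rho(X)>1$, then alternative (2) of Theorem \ref{thmA} holds by Lemma \ref{fekete}. If $\rho(X)=1$, then Theorem \ref{embed} identifies $X$, with its betweenness relation, with a subset of $\{0,1\}^r$ for some $r<|X|$. The series $P_X$ is subexponential, so \eqref{final} gives alternative (1). The two alternatives clearly exclude each other.
\end{proof}

\section{Applications and examples}

Recall that $X$ is \emph{geodetic} if, for all $a,b\in X$, any two points $x,y$ between $a$ and $b$ satisfy $a\le x\le y$ or $a\le y\le x$.

\begin{cor}\label{geod}
A finite geodetic metric space with at least two points has polynomial growth if and only if it is the vertex set of a tree with positive edge lengths.
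\end{cor}
\begin{proof}
A tree has $b_n=2(|X|-1)$ for $n\ge1$ (\cite{HW}). This also holds with edge lengths, since they do not affect betweenness.

Conversely, let $\rho(X)=1$ and use the realization of Lemma \ref{negtype}. Suppose that two distinct pairs $(a,b)$ and $(a',b')$ represent the same difference. Since $h(a')=0$, they span a rectangle. Then $b$ and $a'$ both lie between $a$ and $b'$ and are incomparable, which is impossible.

So each difference has a unique representing pair. By Proposition \ref{gated}, every pair with no point strictly between its entries represents a gated difference. These pairs form a connected graph whose path metric is $d$. Distinct edges change distinct coordinates of the embedding in Theorem \ref{embed}, so this graph has no cycle.
\end{proof}

\begin{eg}\label{slice}
Let $X$ consist of all $k$-element subsets of an $r$-element set, where $2\le k<r$. No two points are adjacent in the cube, so every point is $i$-isolated for every $i$.

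Choose $x\in X$, distinct elements $i,l\in x$, and $j\notin x$. Consider the tuple
\[
\bigl(x,\ (x\setminus\{i\})\cup\{j\},\ (x\setminus\{l\})\cup\{j\}\bigr).
\]
It is a cycle and is not a face of any tuple; that is, it is a thin frame in the sense of \cite{KY}. It changes coordinate $i$ twice and every other coordinate at most once. Hence $X$ is not stable. So every subset of a cube that has $X$ as a minor has exponential growth over every field.
\end{eg}

\begin{eg}\label{punctured}
Let $X$ be a cube with at most two points removed. Every minor of $X$ has the same form, and we show that such a set is stable.

Fix $i$. There are at most two $i$-isolated points. By Lemma \ref{propN}(1), $N$ is acyclic unless there are two of them, say $x$ and $y$, with $x_i\ne y_i$. In that case $\bar x\ne\bar y$, and the homology of $N$ lies in $e_xNe_y$ and $e_yNe_x$. Choose $j\ne i$ with $x_j\ne y_j$. Every degree $\beta$ of $H(N)$ has $\beta_j$ odd. By Lemma \ref{support}, every degree $\beta$ of $H(N^m)$, and hence of $H((N^m)^{\tp})$, has $\beta_j\ge m$. So $X$ is stable by Lemma \ref{propN}(3).

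Therefore $X$ has polynomial growth over every field. If $r\ge4$ and the removed points are at distance $r-1$, then $X$ is the partial cube $Q_r^{-*}$ of Knauer and Marc. They showed that it is not the tope graph of a complex of oriented matroids (\cite{KM}).
\end{eg}

\begin{cor}\label{drg}
A finite connected distance-regular graph has polynomial growth if and only if it is a hypercube or an even cycle.
\end{cor}
\begin{proof}
Hypercubes have polynomial growth by Example \ref{punctured}, and even cycles by \cite{Gu} and \cite{AW}.

Conversely, a graph of polynomial growth is a partial cube by Theorem \ref{embed}. Weichsel and Koolen (\cite{We}, \cite{Koo}) proved that the distance-regular partial cubes are the hypercubes, the even cycles and the doubled odd graphs. A doubled odd graph consists of the subsets of size $k$ or $k+1$ of a $(2k+1)$-element set. For $k\le1$, it is an edge or a hexagon. For $k\ge2$, its zone consists of all $k$-element subsets of a $2k$-element set, so it has exponential growth by Example \ref{slice}.
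\end{proof}

\begin{rem}
Stability is a condition in infinitely many degrees. We do not know whether it can be tested in finitely many degrees, or whether it depends on $\kk$. If $P_X$ is subexponential, then the argument of Lemma \ref{negtype} shows that the Varchenko determinant $\det\bigl(\prod_jt_j^{|x_j-y_j|}\bigr)_{x,y\in X}$ has no zero in the open unit polydisc. The converse is open. It would connect Theorem \ref{thmC} with the factorization problem for partial cubes studied in \cite{HKK} and \cite{HKY}.

Lemma \ref{negtype} and Propositions \ref{gated} and \ref{stable} all use the symmetry of the distance. We make no claim about the quasi metric spaces that are also treated in \cite{AW}.
\end{rem}

\end{document}
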